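# Adjoints of ideals and formal fibers of regular local rings

Claude

*Autonomous unpublished manuscript*

## Introduction

In [L], Lipman attached to each ideal $I$ of a regular noetherian domain its *adjoint* $\widetilde I$. He conjectured [L, (1.6)] that in any regular local ring

$$\widetilde{I^{n+1}}=I\,\widetilde{I^n}\qquad\text{for all } n\ge \ell(I)-1, \tag{$*$}$$

where $\ell(I)$ is the analytic spread. He also showed that adjoints commute with localization whenever $I$ becomes invertible on a pseudo-rational proper birational model. As far as I know, it has remained open whether they always do. (See [HS] and [SH, Ch. 18] for the subsequent theory.)

Lipman proved $(*)$ in dimension two, and deduced it in general from a vanishing conjecture on a regular model $Y$. Cutkosky [C] proved that vanishing for rings essentially of finite type over a field of characteristic zero. Theorems of Temkin [T] and Murayama [M] now give $(*)$ for all excellent regular local rings containing $\mathbb Q$. Recent work has therefore dealt with positive residue characteristic, where the vanishing conjecture holds for blowups of closed points and fails in general [I], [IY].

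Without excellence, however, $Y$ need not exist. We show that **$(*)$ is false in characteristic zero, already in dimension three, and that adjoints need not commute with localization.** Both failures have the same cause, which we identify exactly.

**Main Theorem.** *Let $(R,m)$ be a regular local ring containing $\mathbb Q$, with completion $\hat R$, and set $R':=R[z]_{(m,z)}$. The following are equivalent.*

(i) *The formal fibers of $R$ are semi-log canonical, in the sense of (2.1).*

(ii) *$(*)$ holds for all ideals in all local rings of polynomial rings over $R$.*

(iii) *For some one $n\ge\dim R$, every $R'$-ideal $I$ satisfies $\widetilde{I^{n+1}}=I\,\widetilde{I^n}$.*

(iv) *Adjoints of $R'$-ideals commute with localization.*

(v) *Adjoints of real powers of $R$-ideals, defined in (1.1), commute with localization.*

(vi) *Adjoints of real powers of $R$-ideals commute with extension to $\hat R$.*

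This may be compared with Grothendieck's theorem that resolution of singularities forces formal fibers to be regular [EGA, (7.9.5)]. Lipman's conjecture forces less. It allows precisely the singularities that occur in the fibers of locally stable families [K].

Section 1 collects preliminaries. Section 2 derives the other conditions from (i), by comparing Jacobian ideals under a flat map which need not be of finite type. Section 3 turns any one bad formal fiber into a counterexample to $(*)$.

Section 4 gives explicit examples. Over any field, there is a regular local ring with completion $k[[x,u,z]]$ in which $I=(u^2,xz^4,z^5)$ satisfies $\widetilde{I^3}\ne I\,\widetilde{I^2}$. That example uses only (1.1)–(1.3). We also find non-excellent rings satisfying (i), and Nagata rings violating it. We end by disproving the remaining conjecture of [L], the "CM Conjecture."

Let me be clear about the scope. The Main Theorem settles the characteristic-zero case in the generality in which Lipman posed it. For excellent rings it adds nothing to [T] and [M], and it does not address the existence of $Y$ for excellent rings of positive residue characteristic.

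## 1. Adjoints and completion

Let $R$ be a regular noetherian domain with fraction field $K$. By a *prime divisor* of $R$ we mean a nontrivial valuation $v\colon K^*\to\mathbb Z$ whose ring $(R_v,m_v)$ contains $R$ and is essentially of finite type over it. We do not require $v$ to be surjective. The *center* of $v$ is $m_v\cap R$. With $J$ denoting the Jacobian ideal, as in [L], set

$$A(v)=A_R(v):=v(J_{R_v/R})+v(m_v).$$

**Definition (1.1).** For a nonzero ideal $I$ and a real $c\ge0$,

$$\operatorname{adj}(I^c):=\{\,r\in R\mid v(r)+A(v)>c\,v(I)\ \text{ for all prime divisors } v\,\}.$$

Rescaling $v$ does not change the condition. For an integer $n$, $\operatorname{adj}(I^n)$ is Lipman's $\widetilde{I^n}$.

*Remarks* **(1.2).** We abbreviate "regular system of parameters" to r.s.p.

(a) If $R\subset R_1\subset R_v$, with $R_1$ regular and essentially of finite type over $R$, then $A_R(v)=A_{R_1}(v)+v(J_{R_1/R})$ [LS, p. 201, (1.1)].

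(b) Let $R_0$ be the localization of $R$ at the center of $v$. The sequence of quadratic transforms $(R_i,m_i)$ of $R_0$ along $v$ reaches $R_v$ after finitely many steps [A, p. 336, Prop. 3]. Moreover

$$J_{R_i/R_0}=\prod_{j<i}m_j^{\dim R_j-1}R_i$$

[LS, pp. 201–202].

(c) If $x_1,\dots,x_d$ is part of an r.s.p. of $R_0$, then

$$A(v)\ge v(x_1)+\dots+v(x_d).$$

To see this, assume that $d=\dim R_0$ and that $v(x_1)$ is the least of the values. Then $x_1$, together with those $x_i/x_1$ having positive value, is part of an r.s.p. of $R_1$. Now use (a), (b) and induction. The same calculation shows that a monomial valuation, given by positive integer weights on an r.s.p., is a prime divisor for which equality holds. (Cf. [HS].)

(d) For a prime divisor $v$ of $R$ and an integer $N>0$, the *Gauss extension*

$$V\Big(\sum a_jz^j\Big):=\min_j\,\big(v(a_j)+jN\big)$$

is a prime divisor of $R[z]$, with $A(V)=A(v)+N$. Conversely, let $V$ be any prime divisor of $R[z]$ which is nontrivial on $K$. Its restriction $v$ is a prime divisor of $R$ [L, (1.4.2)], and

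$$A(V)\ge A(v)+V(z).$$

Both formulas follow from (a) and (c), applied to $R_v[z]$.

**Lemma (1.3).** *Let $(R,m)\to(S,n)$ be a local homomorphism of regular local rings which induces an isomorphism of completions. Then restriction is a bijection from the prime divisors of $S$ with center $n$ to those of $R$ with center $m$, and it preserves $A$. Hence $\operatorname{adj}(I^c)S=\operatorname{adj}((IS)^c)$ for every $m$-primary ideal $I$.*

*Proof.* The blowup of $n$ comes from that of $m$ by flat base change, and the two have the same closed fiber. So the first quadratic transforms of $R$ and of $S$ correspond bijectively, and corresponding transforms again have the same completion. Iterate, and apply (1.2)(b). The last assertion follows because both adjoints contain a power of the maximal ideal. ∎

**(1.4).** We use the following known facts about an *excellent* regular domain $S$ containing $\mathbb Q$.

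(a) Every nonzero ideal $I$ has a log resolution [T]. The ideal $\operatorname{adj}(I^c)$ is the multiplier ideal: in (1.1) it suffices to test the components of the normal crossing divisor on one log resolution (see [JM, §1]). In particular, adjoints in $S$ commute with localization.

(b) Suppose $A(w)\ge\lambda\, w(I)$ for all prime divisors $w$ of $S$. Then the same holds after any regular homomorphism from $S$ to another such domain. Indeed, base change takes a log resolution to a log resolution and preserves the multiplicities involved [JM, §1].

(c) If $S$ is local, then $(*)$ holds in $S$. For on a log resolution $Y$ of $I$ we have $H^i(Y,I^n\omega_Y)=0$ for $i>0$ and $n\ge 0$ [M, Thm. A], so the argument of [L, (2.3)] applies.

For an ideal $\mathfrak a$ in a regular local ring $T$ of positive dimension, and $\lambda>0$, we call $(T,\mathfrak a^\lambda)$ *log canonical at the closed point* if $A(w)\ge\lambda\, w(\mathfrak a)$ for all prime divisors $w$ centered at the maximal ideal $m_T$.

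**Lemma (1.5).** *Let $T$ be a regular local ring containing $\mathbb Q$.*

(i) *Let $T\to T'$ be a regular local homomorphism of excellent regular local rings. If $(T,\mathfrak a^\lambda)$ is log canonical at the closed point, then so is $(T',(\mathfrak aT')^\lambda)$.*

(ii) *Let $t_1,\dots,t_h$ be part of an r.s.p. of $T$, with $h<\dim T$, and set $\bar T:=T/(t_1,\dots,t_h)$. If $(\bar T,(\mathfrak a\bar T)^\lambda)$ is log canonical at the closed point, then every prime divisor $W$ of $T$ with center $m_T$ satisfies*

$$A(W)\ge W(t_1)+\dots+W(t_h)+\lambda\,W(\mathfrak a).$$

*Proof.* Replacing $\mathfrak a$ by $\mathfrak a+m_T^M$ preserves the hypotheses. For $M\gg0$, it also preserves the value of $\mathfrak a$ at any given valuation positive on $m_T$. So we may assume that $\mathfrak a$ contains a power of $m_T$. The hypothesized inequalities then hold for all prime divisors, and (i) follows from (1.4)(b).

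For (ii), write $\hat T=L[[t,y]]$. By (1.3) we may replace $T$ by $L[t,y]_{(t,y)}$. Inversion of adjunction [EMY] says that if $H$ is a smooth divisor on a smooth variety $X$ in characteristic zero, if $\mathfrak b$ is a formal product of positive powers of ideals, and if $(H,\mathfrak b|_H)$ is log canonical near a point, then so is $(X,H+\mathfrak b)$. Apply this $h$ times. ∎

## 2. Semi-log canonical fibers

In this section all rings contain $\mathbb Q$.

**Definition (2.1).** A flat homomorphism $R\to S$ of regular domains has *semi-log canonical fibers* if

$$A_S(w)\ge \operatorname{ht}(P)\,w(PS)$$

for every nonzero prime $P$ of $R$ and every prime divisor $w$ of $S$ whose center lies over $P$. For the map $R\to\hat R$ of a local ring, we speak of *semi-log canonical formal fibers*.

The fiber over $P$ is locally a complete intersection of codimension $\operatorname{ht}(P)$. For such a subscheme of a smooth variety, the displayed condition is the usual criterion for semi-log canonicity, by inversion of adjunction (cf. [EM], [K]). We use only the definition just given.

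The next proposition has a familiar counterpart for locally stable families of varieties [K, Ch. 4]. Here we have no finiteness hypothesis, so even its first assertion needs proof.

**Proposition (2.2).** *Let $\phi\colon(R,P)\to(S,Q)$ be a flat local homomorphism of regular local rings, with $h:=\dim R>0$. Suppose that $(S,(PS)^h)$ is log canonical at the closed point. Then each prime divisor $w$ of $S$ with center $Q$ restricts to a prime divisor $v$ of $R$, and $A_S(w)\ge A_R(v)$.*

*Proof.* By (1.3) we may assume both rings complete. In characteristic zero a coefficient field of $R$ extends to one of $S$. So we may write

$$R=\kappa[[t_1,\dots,t_h]],\qquad S=L[[y]],\qquad \kappa\subset L.$$

We factor $\phi$ through its graph. Let $\iota\colon R\to T:=L[[t,y]]$ be the inclusion, which is flat. Set $\gamma_j:=t_j-\phi(t_j)$ and $\Gamma:=(\gamma_1,\dots,\gamma_h)T$. Then $T=S[[\gamma]]$, and $\iota(a)\equiv\phi(a)\pmod\Gamma$ for all $a\in R$.

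For an integer $N>0$, (1.2)(d) and (1.3) give a prime divisor $W$ of $T$, centered at $m_T$, such that

$$W|_S=w,\qquad W(\gamma_j)=N,\qquad A_T(W)=A_S(w)+hN.$$

For any fixed nonzero $a$ in the fraction field of $R$, we have

$$W\big(\iota(a)-\phi(a)\big)>w(\phi(a))\qquad(N\gg0). \tag{2.2.1}$$

Let $R=R_0\subset R_1\subset\cdots$ be the sequence of quadratic transforms along $v:=w\circ\phi$, continued as long as the dimension exceeds one. Fix $i$, and write $R_i$ as a localization of a finitely generated $R$-subalgebra $C$.

Choose $N$ so large that (2.2.1) holds for generators of $C$ and for generators of $m_0,\dots,m_i$. Then $\iota$ and $\phi$ map $C$ into $T_W$, and they agree modulo $m_W$. Hence $W\circ\iota$ dominates $R_i$, and it has the same value as $v$ on each $m_j$ with $j\le i$.

Form $T\otimes_RR_i$ by means of $\iota$, and let $T_i$ be its localization at the center of $W$. This ring is flat and local over $R_i$. Its closed fiber $\bar T_i$ is a localization of $S\otimes_\kappa(R_i/m_i)$, so $S\to\bar T_i$ is local and essentially smooth. It follows that $T_i$ is regular, and that an r.s.p. of $R_i$ is part of an r.s.p. of $T_i$.

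Now $\Gamma\bar T_i=\phi(P)\bar T_i$. So (1.5)(i) and (ii) give

$$A_{T_i}(W)\ge v(m_i)+hN.$$

Since $J_{T_i/T}=J_{R_i/R}T_i$, we conclude from (1.2)(a) and (b) that

$$A_S(w)=A_T(W)-hN\ \ge\ v(m_i)+\sum_{j<i}(\dim R_j-1)\,v(m_j).$$

The left side is independent of $i$, and each term on the right is a positive integer. So the quadratic sequence is finite. Its last member is $R_v$, and for that member the right side equals $A_R(v)$. ∎

For fixed $I$ and $c$, and a prime divisor $v$ of $R$, set

$$\mathfrak q_v:=\{\,r\in R\mid v(r)+A(v)>c\,v(I)\,\}.$$

Thus $\operatorname{adj}(I^c)=\bigcap_v\mathfrak q_v$.

**Lemma (2.3).** *Let $R\to S$ be a faithfully flat homomorphism of regular domains, with reduced fibers. Then every prime divisor $v$ of $R$ extends to a prime divisor $w$ of $S$ with $A(w)=A(v)$. Moreover $\operatorname{adj}((IS)^c)\subset\mathfrak q_vS$.*

*Proof.* Let $\pi$ generate $m_v$, and write $\mathfrak q_v=R\cap\pi^jR_v$. By flatness, $S':=R_v\otimes_RS$ lies in the fraction field of $S$, and $\mathfrak q_vS=S\cap\pi^jS'$.

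The ring $S'/\pi S'$ is obtained from a fiber of $R\to S$ by a field extension in characteristic zero, so it is nonzero and reduced. Hence $\pi^jS'$ has no embedded primes, and the localizations of $S'$ at the minimal primes of $\pi S'$ are discrete valuation rings with parameter $\pi$. They define prime divisors $w$ of $S$ extending $v$.

Jacobian ideals commute with base change, so $A(w)=A(v)$. Therefore each $s\in\operatorname{adj}((IS)^c)$ satisfies $w(s)\ge w(\pi^j)$ for all these $w$, and so lies in $\pi^jS'$. ∎

**Theorem (2.4).** *Let $R\to S$ be a faithfully flat homomorphism of regular domains, with semi-log canonical fibers and with $S$ excellent. Then for every nonzero $R$-ideal $I$ and every $c\ge0$:*

(i) *$\operatorname{adj}(I^c)$ commutes with localization on $R$.*

(ii) *$\operatorname{adj}(I^c)$ is the intersection of finitely many $\mathfrak q_v$.*

(iii) *$\operatorname{adj}(I^c)S=\operatorname{adj}((IS)^c)$.*

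*If $R\to S$ is a local homomorphism of local rings, then $(*)$ holds in $R$.*

*Proof.* We first check that the fibers are reduced. They are complete intersections, so it is enough to show that $PS_Q=QS_Q$ when $Q$ is a minimal prime of $PS$. Set $h:=\operatorname{ht}P=\dim S_Q$. If equality fails, then $PS_Q\subset(y_1^2,y_2,\dots,y_h)$ for some r.s.p. $y_1,\dots,y_h$. The monomial valuation with weights $(1,2,\dots,2)$ then has $A(w)=2h-1<h\,w(PS)$, contrary to (2.1).

Set $\mathfrak a:=\operatorname{adj}(I^c)$ and $\mathfrak b:=\operatorname{adj}((IS)^c)$. Let $w$ be a prime divisor of $S$ with $w(I)>0$. Proposition (2.2), applied at the center of $w$, shows that the elements of $\mathfrak a$ satisfy the condition imposed by $w$. So $\mathfrak a\subset\mathfrak b$. Lemma (2.3) gives $\mathfrak b\cap R\subset\mathfrak q_v$ for all $v$. Hence

$$\mathfrak a=\mathfrak b\cap R.$$

The same argument applies to $R_M\to S_M$ for any multiplicative system $M\subset R$. Since $\mathfrak b$ commutes with localization, (i) follows.

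For (ii), choose a finite intersection $\mathfrak a'$ of ideals $\mathfrak q_v$ for which the support of $\mathfrak a'/\mathfrak a$ is minimal. Suppose this support is nonempty, and let $P$ be a minimal prime in it. Then $(\mathfrak a'/\mathfrak a)_P$ has finite length. By (i),

$$\mathfrak a_P=\operatorname{adj}((IR_P)^c)=\bigcap_v(\mathfrak q_v)_P.$$

So intersecting $\mathfrak a'$ with finitely many more $\mathfrak q_v$ removes $P$ from the support, a contradiction.

Flat extension commutes with finite intersections. Hence (ii) and (2.3) give $\mathfrak b\subset\mathfrak aS$, proving (iii).

In the local case $\ell(IS)=\ell(I)$. So $(*)$ descends from $S$, by (1.4)(c), (iii) and faithful flatness. ∎

**Lemma (2.5).** *If $R\to S$ has semi-log canonical fibers and $S$ is excellent, then $R[z]\to S[z]$ has semi-log canonical fibers.*

*Proof.* Let $W$ be a prime divisor of $S[z]$ with center $Q'$. Let $P'$, $Q$, $P$ be the contractions of $Q'$ to $R[z]$, $S$, $R$. Assume $P'\neq0$, and set $h:=\operatorname{ht}P$ and $T:=S[z]_{Q'}$.

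If $P'=PR[z]$, apply (1.5)(i) to $S_Q\to T$.

Otherwise $P'$ has height $h+1$, and $P'R_P[z]=(P,g)$ with $g$ monic and separable modulo $P$. Then $T/gT$ is essentially étale over $S_Q$, and $g$ is part of an r.s.p. of $T$. For $h=0$, apply (1.2)(c). For $h>0$, Lemma (1.5) gives

$$A(W)\ge W(g)+h\,W(P)\ge(h+1)\,W(P').\qquad ∎$$

## 3. The converse

Let $(R,m)$ be a regular local ring containing $\mathbb Q$. We first show that a bad formal fiber makes certain adjoints in $R$ smaller than their counterparts in $\hat R$, over a whole interval of exponents.

**Lemma (3.1).** *If $0\le c_0<c$, then $\operatorname{adj}(I^c)\subset\operatorname{adj}((I\hat R)^{c_0})$.*

*Proof.* Suppose that $r$ lies in the first ideal but not in the second. Take a log resolution of $rIm\hat R$. Some component $E$ of its normal crossing divisor, with valuation $w$, satisfies $w(r)+A(w)\le c_0w(I)$. Then $w(I)>0$, and so

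$$w(r)+A(w)<c\,w(I).$$

By (1.3), no prime divisor of $\hat R$ centered at the maximal ideal can satisfy this inequality. So $E$ is not contained in the closed fiber.

Being proper over $\hat R$, the divisor $E$ meets some component $E'$ of that fiber, with valuation $w'$ say. At a generic point of $E\cap E'$, take the monomial valuation $v$ with weights $(N,1)$. It is centered at the maximal ideal, and

$$v(r)+A(v)-c\,v(I)=N\big(w(r)+A(w)-c\,w(I)\big)+\big(w'(r)+A(w')-c\,w'(I)\big).$$

This is negative for $N\gg0$, a contradiction. ∎

**Lemma (3.2).** *Let $P$ be a prime of $R$ of height $h>0$, and let $0\le c<h$. Then $\operatorname{adj}((P\hat R)^c)\not\subset P\hat R$.*

*Proof.* By (1.4)(a) we may localize $\hat R$ at a minimal prime of $P\hat R$. Then $P$ generates a parameter ideal in an $h$-dimensional regular local ring. By (1.3), it is enough to treat a parameter ideal $(f_1,\dots,f_h)$ in $L[y_1,\dots,y_h]_{(y)}$, where $L$ is a field of characteristic zero.

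The determinant $\Delta:=\det(\partial f_i/\partial y_j)$ does not belong to $(f_1,\dots,f_h)$ [SS]. Let $w$ be a prime divisor with value group $\mathbb Z$. The form $dy_1\wedge\dots\wedge dy_h$ has order $A(w)-1$ along $w$, and $df_1\wedge\dots\wedge df_h$ has order at least $\sum w(f_i)-1$. Hence

$$w(\Delta)+A(w)\ge\sum_i w(f_i).$$

It follows that $\Delta\in\operatorname{adj}((f_1,\dots,f_h)^c)$. ∎

An extra variable now lets us pass from real exponents to integers. (Auxiliary variables serve related purposes in [L, (1.4.1)] and [IY, §5].)

**Theorem (3.3).** *Suppose that the condition in (2.1) fails for $R\to\hat R$ at a prime $P$ of height $h$. Set $R':=R[z]_{(m,z)}$.*

(i) *For some $c<h$, the ideal $\operatorname{adj}(P^c)$ commutes neither with localization at $P$ nor with completion.*

(ii) *There is an $R'$-ideal whose adjoint does not commute with localization.*

(iii) *For each $N\ge h$ there is an $R'$-ideal $I$ such that $\widetilde{I^{n+1}}\ne I\,\widetilde{I^n}$ for all $n$ with $h\le n\le N$.*

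*Proof.* Choose a prime divisor $w$ of $\hat R$, with center $Q$ over $P$, such that $c_0:=A(w)/w(P)<h$. Fix numbers $c_0<c<c'<h$. Since $\operatorname{adj}((P\hat R)^{c_0})\subset Q$, Lemma (3.1) gives

$$\operatorname{adj}(P^c)\subset P.$$

On the other hand, $\operatorname{adj}((PR_P)^c)=R_P$ by (1.2)(c). And by (3.2) there is an element

$$g\in\operatorname{adj}((P\hat R)^{c'}),\qquad g\notin P\hat R.$$

This proves (i).

Fix $N\ge h$, and choose an integer $B$ with $(c'-c)B\ge N+1$. Let $a\ge0$ be the largest integer such that $\operatorname{adj}(P^{a/B})\not\subset P$. Then $a<cB$. Choose

$$s\in\operatorname{adj}(P^{a/B}),\qquad s\notin P.$$

We claim that for every nonzero ideal $I\subset(P,z^B)R'$ and every $n\ge h$,

$$\widetilde{I^n}\subset(P,\ z^{\,nB-a-1})R'. \tag{3.3.1}$$

It is enough to consider a polynomial $\sum F_jz^j$ in $\widetilde{I^n}$. Given a prime divisor $v$ of $R$ with $v(P)>0$, let $V$ be the Gauss extension of $Bv$ with $V(z)=v(P)$. Then $V(I)\ge Bv(P)$ and $A(V)=BA(v)+v(P)$. So

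$$v(F_j)+A(v)>\frac{nB-j-1}{B}\,v(P).$$

For $j\le nB-a-2$, this gives $F_j\in\operatorname{adj}(P^{(a+1)/B})\subset P$, proving the claim.

For (ii), take $I=(P,z^B)R'$. Since $hB-a-1\ge1$, (3.3.1) shows that $\widetilde{I^h}$ lies in the prime ideal $(P,z)R'$. After localizing at this prime, however, (1.2)(c) gives $A(V)\ge(h+1/B)V(I)$ for every prime divisor $V$. So the adjoint of the localization of $I^h$ is the unit ideal.

For (iii), note that $sg\notin P\hat R$, because $\hat R/P\hat R$ is flat over the domain $R/P$. Choose a power $\mathfrak n$ of $m$ such that $sg\notin(P+\mathfrak n)\hat R$. Then choose $g'\in R$ with $g'\equiv g\pmod{\mathfrak n^{N+1}\hat R}$. Set

$$I:=(P,\ \mathfrak n z^B,\ z^{B+1})R',$$

and for $h\le n\le N$ set

$$b:=(n+1)B-a,\qquad r:=sg'z^{\,b-1}.$$

By (3.3.1), $I\,\widetilde{I^n}\subset(P,\mathfrak n,z^b)R'$. This ideal does not contain $r$, since $sg'\notin P+\mathfrak n$. It remains to show that $r\in\widetilde{I^{n+1}}$.

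Let $V$ be a prime divisor of $R'$ with $\rho:=V(I)>0$, and let $v$ be its restriction to $R$. Then

$$v(P)\ge\rho,\qquad v(\mathfrak n)+BV(z)\ge\rho,\qquad (B+1)V(z)\ge\rho.$$

By (1.2)(d),

$$V(r)+A(V)\ \ge\ v(s)+v(g')+A(v)+b\,V(z). \tag{3.3.2}$$

There are two cases.

(1) $v(g')\ge(n+1)\,v(\mathfrak n)$. We have $v(s)+A(v)>(a/B)\rho$ and $b/B\le n+1$. So the right side of (3.3.2) exceeds

$$\frac aB\,\rho+\frac bB\big(v(\mathfrak n)+BV(z)\big)\ \ge\ (n+1)\rho.$$

(2) $v(g')<(n+1)\,v(\mathfrak n)$. Then $v$ has center $m$, so it extends to $\hat R$ by (1.3), and $v(g')=v(g)$. Hence $v(g')+A(v)>c'\rho$. Also $n+1+a\le c'B$. So the right side of (3.3.2) exceeds

$$c'\rho+\frac b{B+1}\,\rho=\Big(n+1+c'-\frac{n+1+a}{B+1}\Big)\rho\ \ge\ (n+1)\rho.$$

In both cases $V(r)+A(V)>(n+1)V(I)$, as required. ∎

**(3.4). Proof of the Main Theorem.** Assume (i). Theorem (2.4) gives (v) and (vi).

By (2.5), the map $R[z_1,\dots,z_e]\to\hat R[z_1,\dots,z_e]$ has semi-log canonical fibers. Localize the source at any prime, and the target at a prime lying over it. Theorem (2.4) then gives (ii) and (iv). Condition (ii) implies (iii), since every $R'$-ideal has analytic spread at most $\dim R+1$.

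If (i) fails, then Theorem (3.3) shows that (iii), (iv), (v) and (vi) all fail, and hence so does (ii). ∎

## 4. Dimension 3, and other examples

**(4.1).** The following construction goes back to Nagata [N, Appendix, Example 7]. The approach through flatness is that of Heinzer, Rotthaus and Wiegand [HRW]. We include the short verification.

Let $k$ be any field, and let $\sigma_1,\dots,\sigma_e\in xk[[x]]$ be algebraically independent over $k(x)$. In $S:=k[[x]][y_1,\dots,y_e]$ set $u_i:=y_i+\sigma_i$. Fix a nonzero polynomial $f\in(u)k[u]$, and define

$$D:=k[x^{\pm1},y,f]\cap S,\qquad R(f):=D_{(x,y)D}.$$

Then $D/xD=k[y]=S/xS$. The map $D[1/x]\to S[1/x]$ is the composite of the flat maps

$$k[x^{\pm1},y,f]\ \to\ k[x^{\pm1},y,u]=k[x^{\pm1},y,\sigma]\ \to\ k((x))[y]. \tag{4.1.1}$$

Hence the functors $\operatorname{Tor}^D_i(S,-)$, $i>0$, vanish on $D/xD$-modules, so on all $x$-power torsion modules, and also on $D[1/x]$-modules. Considering the kernel and cokernel of $M\to M[1/x]$, we see that they vanish on every module $M$. So $S$ is flat over $D$.

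Consequently $R(f)\to k[[x,y]]$ is faithfully flat. It follows that *$R(f)$ is a regular noetherian local ring with completion $k[[x,y]]=k[[x,u]]$.*

The ring $k[x,y]$ embeds in $k[[x,u]]/(u)=k[[x]]$, since the $\sigma_i$ are algebraically independent. Also $R(f)[1/x]$ is a localization of $k[x^{\pm1},y,f]$, and $x$ is a nonzerodivisor modulo $f$. Therefore

$$(u)k[[x,u]]\cap R(f)=fR(f). \tag{4.1.2}$$

In particular, $f$ is a prime element of $R(f)$.

**Proposition (4.2).** *Let $k$ be any field, let $e=1$ and $f=u^2$, and set $R:=R(f)$ and $R':=R[z]_{(m,z)}$. In the three-dimensional regular local ring $R'$, the ideal*

$$I=(f,\ xz^{2N},\ z^{2N+1})$$

*satisfies $\widetilde{I^{n+1}}\ne I\,\widetilde{I^n}$ for $1\le n\le N$. Moreover, the adjoint of $(f,z^3)$ does not commute with localization at $(f,z)$.*

*Proof.* On $\hat R'=k[[x,u,z]]$, take the monomial valuation with weights $(1,Nt,t)$. By (1.3) it restricts to a prime divisor $V$ of $R'$, with $V(I)=2Nt$ and $A(V)=1+(N+1)t$.

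Suppose that $\sum F_jz^j\in\widetilde{I^n}$ and that $F_j\notin fR$. By (4.1.2), $F_j\notin u\hat R$, so $V(F_j)$ stays bounded as $t\to\infty$. This forces $j+N+1\ge2Nn$. Hence

$$\widetilde{I^n}\subset(f,\ z^{(2n-1)N-1}),\qquad\text{and so}\qquad I\,\widetilde{I^n}\subset(x,\ f,\ z^{(2n+1)N}).$$

Choose $u'\in k[x,y]$ with $u'\equiv u\pmod{x^{n+1}}$, and set $r:=u'z^{(2n+1)N-1}$. The last inclusion shows that $r\notin I\,\widetilde{I^n}$.

To see that $r\in\widetilde{I^{n+1}}$, let $V$ be a prime divisor with $\rho:=V(I)>0$. If $V(x)=0$, then $V$ has center $(f,z)$, and (1.2)(c) gives

$$V(r)+A(V)\ge V(f)+(2n+1)N\,V(z)\ge(n+\tfrac32)\rho.$$

If $V(x)>0$, then $V$ extends to $\hat R'$, and $A(V)\ge V(x)+V(u)+V(z)$. So $V(r)+A(V)$ is at least the smaller of the two numbers

$$2V(u)+\big(V(x)+2NV(z)\big)+(2n-1)N\,V(z)\ \ge\ \Big(2+\frac{(2n-1)N}{2N+1}\Big)\rho,$$

$$V(u)+(n+2)V(x)+(2n+1)N\,V(z)\ >\ \tfrac12\rho+(n+\tfrac12)\rho.$$

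Both exceed $(n+1)\rho$ when $n\le N$.

Finally, the weights $(1,3t,2t)$ show in the same way that the adjoint of $(f,z^3)$ lies in $(f,z)$. After localization at $(f,z)$, the adjoint is the unit ideal, by (1.2)(c). ∎

Since $\ell(I)\le3$, the case $n=N=2$ contradicts $(*)$. Letting $N$ grow shows that no bound depending only on the ring can replace $\ell(I)-1$.

Dimension three is the least possible, because $(*)$ holds in every two-dimensional regular local ring [L, (2.3)]. In particular it holds in $R(u^2)$, so the variable $z$ in the Main Theorem cannot be omitted. By [L, (1.3.1)], no pseudo-rational proper birational model of $R'$ makes $(f,z^3)$ invertible.

**Proposition (4.3).** *If $k$ has characteristic zero, then $R:=R(f)$ satisfies the conditions of the Main Theorem if and only if $f$ has log canonical threshold $1$ at the origin.*

*Proof.* Suppose that $A(v)<v(f)$ for some prime divisor $v$ of $k[u]_{(u)}$. By (2.3), $v$ extends to a prime divisor of $\hat R_{(u)}$ satisfying the same inequality. By (4.1.2), its center lies over the height-one prime $fR$. So (2.1) fails.

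Conversely, suppose that the threshold is $1$. Let $w$ be a prime divisor of $\hat R$ whose center $Q$ lies over a prime $P$ of height $h>0$. If the formal fiber is regular at $Q$, then (1.2)(c) gives $A(w)\ge h\,w(P)$.

The fiber is regular when $x\in P$, since $R/xR=k[y]_{(y)}$. It is also regular when $x\notin P$ and $f\notin P$. Indeed, the second map in (4.1.1) is regular, and near the origin the critical locus of $f$ lies in $f=0$.

There remains the case $x\notin P$, $f\in P$. Then $R_P$ has an r.s.p. $f,t_2,\dots,t_h$ with $t_i\in k[x^{\pm1},y]$. The $t_i$ are part of an r.s.p. of $\hat R_Q$, and $k[u]_{(u)}\to\hat R_Q/(t_2,\dots,t_h)$ is a regular homomorphism. So (1.4)(b) and (1.5)(ii) give

$$A(w)\ge w(f)+\sum w(t_i)\ge h\,w(P).\qquad ∎$$

Thus $(*)$ holds over $R(u_1u_2)$. This ring is not excellent, since its formal fiber over $(f)$ is singular.

On the other hand, the conditions fail for $R(u_1^4+u_2^4+u_3^4)$. By (4.1.1), all the formal fibers of this ring are normal, so it is a Nagata ring.

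**(4.4).** The CM Conjecture [L, (2.2.1)(d)] concerns integrally closed ideals $L=II'$, $I$ and $I'$, with $R[Lt]$ normal and Cohen–Macaulay. It predicts that $IR[L^et]$ is a Cohen–Macaulay module for some $e>0$. *This is false even for $R=\mathbb C[x,y,z]_{(x,y,z)}$.*

Let $F$ and $G$ be cubic forms meeting in nine distinct points of $\mathbb P^2$, and set $I:=(F,G)+m^4$. Let $Y$ be obtained by blowing up $m$ and then those nine points. Then $I\mathcal O_Y$ is invertible, and $I=H^0(Y,I\mathcal O_Y)$. The nine points impose only eight conditions on cubics, so

$$H^1(Y,I\mathcal O_Y)=\operatorname{coker}(m^3\to\mathbb C^9)\ne0.$$

Let $\mathcal A$ be an ample invertible $\mathcal O_Y$-ideal which is trivial off the closed fiber $E$. Set

$$L:=H^0(Y,\mathcal A^j),\qquad I':=H^0\big(Y,\mathcal A^j\otimes(I\mathcal O_Y)^{-1}\big).$$

These ideals are integrally closed. For suitable large $j$, Serre vanishing gives $L=II'$, and $R[Lt]$ is normal and Cohen–Macaulay by [L′, Thm. (4.1)].

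Suppose that $IR[L^et]$ were Cohen–Macaulay. The degree-zero part of the Sancho de Salas sequence [L′] would then make the natural map

$$R/I=H^1_m(I)\to H^1_E(Y,I\mathcal O_Y)$$

surjective. But the cokernel of this map is $H^1(Y,I\mathcal O_Y)$, because $H^1(Y\setminus E,\mathcal O_Y)=H^2_m(R)=0$. This is a contradiction. ∎
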